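# A short proof of the variance asymptotics for the nodal length of arithmetic random waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Krishnapur, Kurlberg and Wigman on the variance of the nodal length of random toral eigenfunctions, with a power-saving error term. The proof uses no two-point Kac–Rice formula, no singular set, and no theorem from additive combinatorics or incidence geometry.

## 1. Introduction

Let $\mathbb T=\mathbb R^2/\mathbb Z^2$ and $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. Let $n\ge1$ be a sum of two squares, and put
$$\Lambda=\{\lambda\in\mathbb Z^2:|\lambda|^2=n\},\qquad N=|\Lambda|,\qquad E=4\pi^2n,\qquad \mu=\frac1N\sum_{\lambda\in\Lambda}e^{4i\theta_\lambda},$$
where $\theta_\lambda=\arg\lambda$. The number $\mu$ is real; it is called $\widehat\mu_n(4)$ in [KKW]. Let $\Lambda^+$ consist of the $N/2$ points of $\Lambda$ with $\theta_\lambda\in[0,\pi)$.

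The real solutions of $\Delta h+Eh=0$ on $\mathbb T$ are
$$h=\sum_{\lambda\in\Lambda}h_\lambda e_\lambda,\qquad h_\lambda=\overline{h_{-\lambda}}=\frac{s_\lambda+it_\lambda}{\sqrt{2N}}\quad(\lambda\in\Lambda^+).$$
We use the coordinates $(s_\lambda,t_\lambda)$ to identify this eigenspace with Euclidean $\mathbb R^N$. The *arithmetic random wave* $f$ is its standard Gaussian vector. Write $L(h)$ for the length of $h^{-1}(0)$.

**Theorem.**

**(a)** *There is an absolute constant $C$ such that, for every $n$,*
$$0\le \operatorname{Var}L(f)-\frac{E}{512N^2}\Big(1+\mu^2-\frac2N\Big)\le \frac{CE}{N^{5/2}}.$$
*In particular, $\operatorname{Var}L(f)=\frac{1+\mu^2}{512}\frac E{N^2}(1+o(1))$ along every sequence with $N\to\infty$.*

**(b)** *For every $c\in[\frac1{512},\frac1{256}]$ there is a sequence of $n$ along which $N\to\infty$ and $\frac{1+\mu^2}{512}\to c$.*

This contains the whole of [KKW, Theorem 1.1].

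### Previous proofs

Let $S_6$ be the number of solutions of $\lambda_1+\dots+\lambda_6=0$ in $\Lambda$.

Rudnick and Wigman [RW] computed the mean of $L(f)$ and bounded its variance by $O(EN^{-1/2})$. Krishnapur, Kurlberg and Wigman [KKW] obtained the asymptotics by expanding the two-point Kac–Rice density outside a "singular set", which they treat separately using [ORW]. They need Bourgain's bound $S_6=o(N^4)$, proved from the theorems of Balog–Szemerédi–Gowers, Freiman and Chang. For (b) they use Hecke's equidistribution theorem [He].

The simplest earlier proof that I know is that of Peccati and Rossi [PR]. It uses the Wiener chaos expansion and the fourth-chaos computation of Marinucci, Peccati, Rossi and Wigman [MPRW], and bounds the higher chaoses by $O(ES_6/N^6)$. That bound still requires a division into singular and nonsingular pairs of squares, together with the two-point Kac–Rice estimate of [KKW]. The proof then quotes $S_6\ll N^{7/2}$, which Bombieri and Bourgain [BB] deduced from the Szemerédi–Trotter theorem. Recent work on general manifolds [ST] also combines chaos expansions with the two-point density.

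Cushman, Demeter and Wu [CDW] have since proved $S_6\ll_\varepsilon N^{3+\varepsilon}$, and Xie and Zhang [XZ] have proved the sharp bound $S_6\ll N^3$. These deeper results improve the error term in the variance, the latter to $O(EN^{-3})$.

### What is new

The contribution here is the proof. The error term in (a) was already known.

1. **The higher chaoses (§§3–4).** The usual integrand $\delta_0(f)|\nabla f|$ is not square integrable, which is why earlier proofs treat strongly correlated points separately. We replace it by the integrand of a closed formula of Angst and Poly [AP], introduced to study absolute continuity. This integrand is square integrable and affine in the Hessian. The argument behind Arcones' inequality [Ar] then bounds all chaoses of order at least six at once, on the whole torus. This is the main simplification.

2. **The main term (§5).** We read it off from the degree-four Taylor polynomial of the first moment $h\mapsto\mathbb E L(f+h)$. This is a short route to the fourth chaos of [MPRW].

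3. **The bound $S_6\ll N^{7/2}$ (§6).** We prove it by a direct count. The argument combines the interlacing observation of [CDW] with Garaev's idea of counting consecutive solutions ([Ga]; see also [BHR]).

4. **Part (b) (§7).** We prove directly the weak form of Hecke's theorem that is needed.

No result of these papers is assumed. Implied constants are absolute unless stated otherwise, and unlabelled integrals are over $\mathbb T$.

## 2. Two standard facts

**Chords.** A chord of a circle, other than a diameter, is determined by its midpoint. Hence, as in [Zy],
$$\text{if }\lambda,\lambda'\in\Lambda\text{ and }\lambda+\lambda'\ne0,\text{ then }\lambda+\lambda'\text{ determines }\{\lambda,\lambda'\}.\tag{1}$$

**Parseval's identity for Hermite polynomials.** Let $Z_d$ be a standard Gaussian vector in $\mathbb R^d$. Suppose $\mathbb E\,G(Z_d)^2<\infty$, and expand $G=\sum_\alpha c_\alpha H_\alpha$ in the Hermite polynomials, which are orthogonal with $\mathbb E H_\alpha(Z_d)^2=\alpha!$. Their generating function $e^{z\cdot y-|y|^2/2}=\sum_\alpha H_\alpha(z)y^\alpha/\alpha!$ gives
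$$\widetilde G(y):=\mathbb E\,G(Z_d+y)=\mathbb E\big[G(Z_d)e^{Z_d\cdot y-|y|^2/2}\big]=\sum_\alpha c_\alpha y^\alpha\qquad(y\in\mathbb R^d).$$
So the variance can be read from the Taylor series of the shifted mean $\widetilde G$:
$$\operatorname{Var}G(Z_d)=\sum_{q\ge1}V_q(G),\qquad V_q(G):=\sum_{|\alpha|=q}\alpha!\,c_\alpha^2=\frac{|\nabla^q\widetilde G(0)|^2}{q!}.\tag{2}$$
The last norm is the Euclidean norm on $(\mathbb R^d)^{\otimes q}$.

## 3. A square-integrable integrand

Put $k=\sqrt{E/2}$ and $D=k^{-1}\nabla$. For $x\in\mathbb T$, define a linear map $J_x:\mathbb R^N\to\mathbb R^5$ by $J_xh=(u,v,w)$, where
$$u=h(x),\qquad v=Dh(x),\qquad w=\big(\tfrac12(D_1^2-D_2^2)h(x),\ D_1D_2h(x)\big).$$
The eigenvalue equation gives
$$D\cdot v=-2u,\qquad Dv=-uI+W,\qquad\text{where } W=\begin{pmatrix}w_1&w_2\\w_2&-w_1\end{pmatrix}.\tag{3}$$

We have $J_xh=\sum_\lambda h_\lambda e_\lambda(x)\sigma_\lambda$, with
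$$\sigma_\lambda=(1,\ i\sqrt2\cos\theta_\lambda,\ i\sqrt2\sin\theta_\lambda,\ -\cos2\theta_\lambda,\ -\sin2\theta_\lambda)^{\top}.$$
The covariance matrix of $J_xf$ and $J_yf$ is therefore
$$J_xJ_y^{\top}=R(x-y),\qquad R(x)=\frac1N\sum_{\lambda\in\Lambda}\sigma_\lambda\overline{\sigma_\lambda}^{\top}e_\lambda(x).\tag{4}$$
Since $\Lambda$ is invariant under rotation by $\pi/2$, we have $\sum_\lambda e^{ij\theta_\lambda}=0$ for $j=1,2,3$. Thus
$$R(0)=\operatorname{diag}\big(1,1,1,\tfrac{1+\mu}2,\tfrac{1-\mu}2\big).\tag{5}$$
In operator norm, it follows that $\|J_x\|=1$ and $\|R(x)\|\le1$.

Put $\eta=\sqrt{u^2+|v|^2}$, and call $h$ *regular* if $\eta>0$ everywhere on $\mathbb T$. Almost every $h$ is regular. Indeed, the space $K=\{g:g(0)=0,\ \nabla g(0)=0\}$ has dimension $N-3$ by (5). The nonregular eigenfunctions are the translates of elements of $K$, so they form a smooth image of the $(N-1)$-dimensional manifold $\mathbb T\times K$.

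**Lemma 1** (the Angst–Poly formula for eigenfunctions). *If $h$ is regular, then*
$$L(h)=k\int\Phi(J_xh)\,dx,\qquad\text{where}\quad \Phi(u,v,w)=\frac{|u|}{\eta}+\operatorname{sgn}(u)\,\frac{v\cdot Wv}{2\eta^3}.$$

*Proof.* The vector field $v/\eta$ is smooth on $\mathbb T$. On the nodal curve it is the unit normal pointing into $\{h>0\}$. The divergence theorem on $\{h>0\}$ and on $\{h<0\}$ gives
$$L(h)=-\frac k2\int\operatorname{sgn}(u)\,D\cdot(v/\eta).\tag{6}$$
By (3), $D\eta=Wv/\eta$, and so $D\cdot(v/\eta)=-2u/\eta-(v\cdot Wv)/\eta^3$. ∎

Both $|\Phi|$ and $\frac12|D\cdot(v/\eta)|$ are at most $1+|w|/\eta$. For each of the random vectors $Z_5$ and $J_xf$, the part $(u,v)$ is standard Gaussian in $\mathbb R^3$, and $w$ is a centred Gaussian vector independent of $(u,v)$. This has two consequences.

First, $\eta^{-2}$ is locally integrable on $\mathbb R^3$, so $\Phi(Z_5)$ and $\Phi(J_xf)$ are square integrable. By Lemma 1 and Cauchy–Schwarz, so is $L(f)$. Hence (2) applies to both $\Phi$ and $L$.

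Second, $\Phi$ is affine in $w$. Averaging over $w$ first shows that $\mathbb E\,\Phi(J_xf+y)=\mathbb E\,\Phi(Z_5+y)=\widetilde\Phi(y)$ for all $y\in\mathbb R^5$. Lemma 1 and Fubini's theorem now give
$$\widetilde L(h)=\mathbb E L(f+h)=k\int\widetilde\Phi(J_xh)\,dx.\tag{7}$$
Note that $\widetilde\Phi$ does not depend on $n$.

## 4. The terms of degree at least six

**Lemma 2.** $\ \sum_{q\ge6}V_q(L)\ll ES_6/N^6$.

*Proof.* Let $T_q=\nabla^q\widetilde\Phi(0)$. Differentiating (7) gives $\nabla^q\widetilde L(0)=k\int(J_x^{\top})^{\otimes q}T_q\,dx$. By (4),
$$V_q(L)=\frac{k^2}{q!}\iint\big\langle T_q,\,R(x-y)^{\otimes q}\,T_q\big\rangle\,dx\,dy\le k^2\,V_q(\Phi)\int\|R\|^q.$$
Since $\|R\|\le1$, summing over $q$ yields
$$\sum_{q\ge6}V_q(L)\le k^2\operatorname{Var}\Phi(Z_5)\int\|R\|^6\ll E\sum_{i,j}\int R_{ij}^6.$$
Each entry $R_{ij}$ has frequencies in $\Lambda$ and Fourier coefficients of modulus at most $2/N$. Hence $\int R_{ij}^6\le(2/N)^6S_6$. ∎

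## 5. The terms of degree at most five

**Lemma 3.** *We have $V_q(L)=0$ for $q=1,2,3,5$, and*
$$V_4(L)=\frac E{512N^2}\Big(1+\mu^2-\frac2N\Big).$$

*Proof.* **Step 1: the shifted mean.** With $u=h$ and $v=Dh$, the classical one-point Rice formula reads
$$\widetilde L(h)=\frac k{\sqrt{2\pi}}\int e^{-u^2/2}\,\mathbb E|Z_2+v|\,dx.\tag{8}$$
Here is a derivation. Let $\rho_\varepsilon(u)=\tanh(u/\varepsilon)$. For any regular eigenfunction, integration by parts gives
$$-\frac k2\int\rho_\varepsilon(u)\,D\cdot(v/\eta)=\frac k2\int\rho_\varepsilon'(u)\,\frac{|v|^2}\eta.$$
Apply this to $f+h$, take expectations, and let $\varepsilon\to0$. The left side tends to $\widetilde L(h)$ by (6) and dominated convergence. On the right, $\rho_\varepsilon'/2$ is an approximate identity, and $|v|^2/\eta$ increases to $|v|$ as $|u|\to0$. By (5), the limit is the right side of (8).

**Step 2: Taylor expansion.** The first, third and fifth moments of $|Z_2|$ are $\sqrt{\pi/2}$ times $1$, $3$ and $15$. The averages of $\cos^2$ and $\cos^4$ are $\frac12$ and $\frac38$. So, as $v\to0$,
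$$\begin{aligned}\mathbb E|Z_2+v|=e^{-|v|^2/2}\,\mathbb E\big[|Z_2|e^{Z_2\cdot v}\big]&=\sqrt{\tfrac\pi2}\,e^{-|v|^2/2}\big(1+\tfrac34|v|^2+\tfrac{15}{64}|v|^4+O(|v|^6)\big)\\&=\sqrt{\tfrac\pi2}\,\big(1+\tfrac14|v|^2-\tfrac1{64}|v|^4+O(|v|^6)\big).\end{aligned}$$
Thus, for fixed $n$ and $h\to0$ in $\mathbb R^N$,
$$\widetilde L(h)=\frac k2\int\Big[1+\Big(\frac{|v|^2}4-\frac{u^2}2\Big)+\Big(\frac{u^4}8-\frac{u^2|v|^2}8-\frac{|v|^4}{64}\Big)\Big]+O_n(\|h\|^6).$$
There are no terms of degree 1, 3 or 5. Integrating $D\cdot v=-2u$ against $u$ and against $u^3$ gives
$$\int|v|^2=2\int u^2,\qquad 3\int u^2|v|^2=2\int u^4.$$
By the first identity the quadratic term vanishes; this is Berry's cancellation. By the second, the quartic term is
$$M(h)=\frac k2\int\Big(\frac{u^4}{24}-\frac{|v|^4}{64}\Big).$$

**Step 3: the quartic term.** By (1), every solution of $\lambda_1+\lambda_2+\lambda_3+\lambda_4=0$ in $\Lambda$ splits into two opposite pairs. There are three possible pairings. The solutions $(\lambda,\lambda,-\lambda,-\lambda)$, $(\lambda,-\lambda,\lambda,-\lambda)$ and $(\lambda,-\lambda,-\lambda,\lambda)$ fit exactly two of them, and all other solutions fit exactly one. Put
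$$A=\sum_{\Lambda}|h_\lambda|^2,\qquad B=\sum_{\Lambda}e^{2i\theta_\lambda}|h_\lambda|^2,\qquad Q=\sum_{\Lambda}|h_\lambda|^4.$$
We have $|v|^4=(v_1+iv_2)^2(v_1-iv_2)^2$ and $v_1\pm iv_2=i\sqrt2\sum_\lambda e^{\pm i\theta_\lambda}h_\lambda e_\lambda$. Summing over the three pairings gives
$$\int u^4=3A^2-3Q,\qquad\int|v|^4=4\big(|B|^2+2A^2-3Q\big).$$
Hence $M=\frac k{32}(Q-|B|^2)$.

Order $\Lambda^+$ by argument. For $\lambda,\lambda'\in\Lambda^+$, put
$$X_\lambda=N|h_\lambda|^2=\tfrac12(s_\lambda^2+t_\lambda^2),\qquad \kappa_{\lambda\lambda'}=\cos2(\theta_\lambda-\theta_{\lambda'}).$$
With all sums now over $\Lambda^+$,
$$M=-\frac k{16N^2}\Big(\sum_\lambda X_\lambda^2+4\sum_{\lambda<\lambda'}\kappa_{\lambda\lambda'}X_\lambda X_{\lambda'}\Big).$$
No two summands share a monomial. The quantity $\sum\alpha!\,c_\alpha^2$ in (2) equals $(24+16+24)/16=4$ for $X_\lambda^2$, and $4\cdot4/16=1$ for $X_\lambda X_{\lambda'}$. Moreover,
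$$\sum_{\lambda,\lambda'}\kappa_{\lambda\lambda'}^2=\frac12\Big(\frac{N^2}4+\Big|\sum_\lambda e^{4i\theta_\lambda}\Big|^2\Big)=\frac{N^2}8(1+\mu^2),$$
and the diagonal contributes $N/2$ to this sum. Therefore
$$V_4(L)=\frac{k^2}{256N^4}\Big(2N+16\sum_{\lambda<\lambda'}\kappa_{\lambda\lambda'}^2\Big)=\frac E{512N^4}\big(N^2(1+\mu^2)-2N\big).\qquad∎$$

## 6. Counting six-term relations

**Lemma 4.** $\ S_6\ll N^{7/2}$.

*Proof.* Order the $m=N/2$ points of $\Lambda^+$ by argument, and give them ranks $1,\dots,m$. Let $\nu(\xi)$ be the number of triples $a\le b\le c$ in $\Lambda^+$ with $a+b+c=\xi$. Then
$$S_6=\int\Big(2\operatorname{Re}\sum_{\Lambda^+}e_\lambda\Big)^6\le2^6\int\Big|\sum_{\Lambda^+}e_\lambda\Big|^6\le2^6\cdot6^2\sum_\xi\nu(\xi)^2.$$

*Claim: if $(a,b,c)\ne(a',b',c')$ are two such triples with the same sum and $a\le a'$, then $c<c'$.*

Suppose instead that $c'\le c$. Put $z=c'$ if $b\le b'$, and $z=a'$ otherwise. In either case $a',b',c'$ lie on the closed arcs of the semicircle joining $z$ to $a,b,c$ respectively. Hence
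$$a'\cdot z\ge a\cdot z,\qquad b'\cdot z\ge b\cdot z,\qquad c'\cdot z\ge c\cdot z.$$
Since the triples differ, one of these inequalities is strict. This contradicts the equality of the sums and proves the claim.

By symmetry, the claim also excludes $a=a'$. So the triples with sum $\xi$ can be listed with both $a$ and $c$ strictly increasing. Call two consecutive triples $(a,b,c)$, $(a',b',c')$ in such a list a *link*, and define its length by
$$\ell=(\operatorname{rank}a'-\operatorname{rank}a)+(\operatorname{rank}c'-\operatorname{rank}c).$$
If $\nu(\xi)\ge1$, the list for $\xi$ has $\nu(\xi)-1$ links, of total length at most $2m$. By Cauchy–Schwarz,
$$(\nu(\xi)-1)^2\le2m\sum_{\text{links for }\xi}\frac1\ell.\tag{9}$$

Over all $\xi$ there are at most $m^3$ links, and at most $m^2\ell$ of them have a given length $\ell$. To see the latter, note that there are at most $m^2\ell$ choices for $a,c,a',c'$. These determine
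$$b+(-b')=(a'+c')-(a+c).$$
This vector is nonzero by (1), since $a+c\ne0$ and $\{a,c\}\ne\{a',c'\}$. By (1) again it determines $\{b,-b'\}$, and hence $b$ and $b'$, since $b\in\Lambda^+$ and $-b'\notin\Lambda^+$.

Splitting at $\ell=\sqrt m$, we obtain
$$\sum_{\text{all links}}\frac1\ell\le m^2\sqrt m+\frac{m^3}{\sqrt m}=2m^{5/2}.$$
Now (9) and $\nu^2\le(\nu-1)^2+2\nu$ give $\sum_\xi\nu(\xi)^2\le4m^{7/2}+2m^3$. ∎

**Proof of Theorem (a).** By (2) and Lemma 3, the difference to be estimated equals $\sum_{q\ge6}V_q(L)$. This is nonnegative, and it is $O(EN^{-5/2})$ by Lemmas 2 and 4. ∎

## 7. Every constant occurs

In this section $p$ denotes a prime congruent to $1$ modulo $4$. Write $p=\varpi\overline\varpi$ in $\mathbb Z[i]$, and put $\varphi_p=|\arg\varpi^4|$, using the principal argument. Since $\varpi$ and $\overline\varpi$ are nonassociate primes, $\varpi^4$ is not real. Thus $0<\varphi_p<\pi$.

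The next lemma is immediate from Hecke's theorem, but it also has a short direct proof.

**Lemma 5.** $\ \inf_p\varphi_p=0$.

*Proof.* For $j\in\mathbb Z$ and $1<s\le2$, put
$$\zeta_j(s)=\frac14\sum_{0\ne z\in\mathbb Z[i]}\Big(\frac z{|z|}\Big)^{4j}|z|^{-2s},\qquad P_j(s)=\sum_p\frac{\cos j\varphi_p}{p^s}.$$
The Euler product gives $\log|\zeta_j(s)|=2P_j(s)+O(1)$.

As a function of $z\in\mathbb C$, the summand of $\zeta_j$ has gradient $O((1+|j|)|z|^{-3})$ for $|z|\ge\frac12$. So the sum differs by $O(1+|j|)$ from the corresponding integral over $|z|>1$. That integral is $\pi/(s-1)$ if $j=0$, and $0$ otherwise. Hence
$$P_0(s)\to\infty\ \text{ as }s\downarrow1,\qquad P_j(s)\le\log(1+|j|)+O(1)\ \text{ for }j\ne0.$$

Fix $\delta\in(0,\pi)$. On $\mathbb R/2\pi\mathbb Z$, take a smooth, even, nonnegative bump function supported in $(-\delta/2,\delta/2)$, and let $\psi$ be its convolution with itself. The Fourier coefficients $\psi_j$ are nonnegative and decay rapidly, and $\psi_0>0$. Since $(1-j^2)\psi_j\le0$ for $j\ne0$,
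$$\sum_p\frac{(\psi+\psi'')(\varphi_p)}{p^s}=\sum_{j\in\mathbb Z}(1-j^2)\psi_jP_j(s)\ge\psi_0P_0(s)-O_\psi(1).$$
This is positive for $s$ close to $1$. As $\psi+\psi''$ is supported in $(-\delta,\delta)$, some $\varphi_p$ is less than $\delta$. ∎

**Proof of Theorem (b).** As in [KKW], we use prime powers. For $n=p^{r-1}$, the set $\Lambda$ consists of the unit multiples of $\varpi^j\overline\varpi^{\,r-1-j}$ with $0\le j<r$. Therefore
$$N=4r,\qquad\mu=\frac1r\sum_{j=0}^{r-1}e^{i(2j-r+1)\varphi_p}=\frac{\sin r\varphi_p}{r\sin\varphi_p}.$$
Choose $\tau\in[0,\pi]$ with $\big(\frac{\sin\tau}\tau\big)^2=512c-1$, where the quotient is $1$ at $\tau=0$. By Lemma 5 there is a sequence of primes with $\varphi_p\to0$. Along it, take
$$r=\big\lceil\tau\varphi_p^{-1}+\varphi_p^{-1/2}\big\rceil.$$
Then $N\to\infty$ and $r\varphi_p\to\tau$. So $\mu\to\frac{\sin\tau}\tau$, and $(1+\mu^2)/512\to c$. ∎
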